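\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\dx}{\delta_x}
\newcommand{\dxi}{\delta_\xi}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}

\begin{document}
\title{\Large\bf Two weight commutators of the disc multiplier\\ and BMO over all rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{13.5cm}\small
{\bf Abstract:} We prove a Coifman--Rochberg--Weiss theorem and a Bloom theorem for the disc multiplier. For every $1\le r<2$, the commutators of $b$ with the circular partial sum operators on $\R^2$ are uniformly bounded from $L^{2,r}$ to $L^{2,r'}$ if and only if $b$ has bounded mean oscillation over rectangles of all directions and eccentricities. The two weight version holds for commutators of every order, when a large power of each weight satisfies the $A_2$ condition over rectangles. No regularity or symmetry of $b$ is assumed, and there is no logarithmic loss in the scale. The main tool is a monotonicity formula for the Gaussian wave packet transform, which takes the place of sparse domination. The endpoint $r=2$ remains open.
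\end{minipage}\end{center}

{\footnotesize\tableofcontents}

\section{Introduction and Statement of Main Results}

By the theorems of Nehari \cite{Ne} and of Coifman, Rochberg and Weiss \cite{CRW}, the commutators of a function $b$ with the Hilbert or Riesz transforms are bounded exactly when $b\in\BMO$. Bloom \cite{B} found the two weight form of this result, which was developed further in \cite{HLW,LOR,Hy}. Duong, Gong, Kuffner, Li, Wick and Yang \cite{DGKLWY} asked for a setting in which such a characterisation covers the operators that arise in analysis. They obtained it for non-degenerate Calder\'on--Zygmund operators on spaces of homogeneous type, with an upper bound based on sparse domination.

The Hilbert transform has a second classical analogue in the plane, which lies outside this theory. It is the disc multiplier
$$\widehat{S_\tau f}=1_{\{|\zeta|<\tau\}}\widehat f,\qquad \tau>0,\qquad S:=S_1 .$$
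The kernel of $S$ oscillates and decays only like $|x|^{-3/2}$. Fefferman \cite{F} showed that $S$ is unbounded on $L^p$ for every $p\ne2$, so sparse domination and extrapolation are not available. The commutator $[b,S]$ is made of the two big Hankel operators with symbols $b$ and $\bar b$ on the Paley--Wiener space of the disc. For the small Hankel operators on Paley--Wiener spaces see \cite{R,BP}.

Since large discs approximate half-planes, a symbol with uniformly bounded commutators must be in BMO along lines in every direction. The difficulty lies in the converse, which belongs with Stein's problem on weights for the disc multiplier \cite{St}. Radial weights were treated in \cite{CRS,DMOS}. For general weights, the closest result that we know is due to Carbery, Iliopoulou and Wang \cite{CIW}. It bounds the weighted $L^2$ norm of the extension operator on a disc of radius $R$ by $L^{3/2}$ norms of the weight on tubes, with a loss $R^\epsilon$. The estimate by $L^1$ norms on lines, conjectured by Mizohata and Takeuchi, is false \cite{Ca,C+}. A commutator theorem can afford no loss in $R$, and it must also sum the contributions of all scales. To our knowledge no such theorem was known for general symbols.

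Let $\cR$ be the family of all rectangles in $\R^2$, of any direction, and let $\av{f}_R$ be the average of $f$ over $R$.

\begin{defn}
A weight $w$ is in $A_2(\cR)$ if $\sup_{R\in\cR}\av{w}_R\av{w^{-1}}_R<\infty$. For a weight $\mu$ and $b\in L^1_{\rm loc}(\R^2)$ we put
$$\|b\|_{\BMO_\mu(\cR)}:=\sup_{R\in\cR}\frac{\av{|b-\av b_R|}_R}{\av\mu_R},$$
and we write $\BMO(\cR)$ when $\mu=1$.
\end{defn}

The space $\BMO(\cR)$ is the intersection, with uniform bounds, of all rotations of the little bmo space of \cite{CS}. It contains $\log|P|$ for every nonzero polynomial $P$.

Put $T_b^1=bT-Tb$ and $T_b^m=[b,T_b^{m-1}]$. We use the Lorentz quasi-norms
$$\|f\|_{2,r}^r=\int_0^\infty t^{r-1}|\{|f|>t\}|^{r/2}\,dt .$$
Given weights $\lambda_1,\lambda_2$, let $\mathcal N_{m,r}(b)$ be the least $\mathcal N$ such that
\begin{equation}\label{N}
\big|\big\langle\lambda_2^{1/2}(S_\tau)^m_b(\lambda_1^{-1/2}f),g\big\rangle\big|\le\mathcal N\|f\|_{2,r}\|g\|_{2,r}\qquad\text{for all }\tau>0 .
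\end{equation}
Here $f,g$ range over the bounded functions that vanish outside a bounded set on which $b$, $\log\lambda_1$ and $\log\lambda_2$ are bounded. For $r=1$ this is an estimate of restricted weak type. For $r=2$ it is the estimate from $L^2_{\lambda_1}$ to $L^2_{\lambda_2}$. We put $\nu:=\lambda_1^{1/2}\lambda_2^{-1/2}$.

We begin with the upper bound.

\begin{thm}\label{upper}
Suppose $1\le r<2$, $m\in\mathbb N$, and $\lambda_1^s,\lambda_2^s\in A_2(\cR)$ with $s=640(m+4)/(2-r)$. Then for every real-valued $b\in L^1_{\rm loc}(\R^2)$,
$$\mathcal N_{m,r}(b)\le C\|b\|^m_{\BMO_{\nu^{1/m}}(\cR)} .$$
The constant depends only on $m$, $r$ and the $A_2(\cR)$ constants of $\lambda_1^s,\lambda_2^s$.
\end{thm}

The matching lower bound needs less.

\begin{thm}\label{lower}
Suppose $1\le r\le2$, $m\in\mathbb N$ and $\lambda_1^2,\lambda_2^2\in A_2(\cR)$. Then for every real-valued $b\in L^1_{\rm loc}(\R^2)$,
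$$\|b\|^m_{\BMO_{\nu^{1/m}}(\cR)}\le C\,\mathcal N_{m,r}(b).$$
\end{thm}

Without weights we obtain the following characterisation.

\begin{thm}\label{crw}
Let $b\in L^1_{\rm loc}(\R^2)$ be complex-valued and $1\le r<2$. Then
$$\sup_{\tau>0}\|[b,S_\tau]:L^{2,r}\to L^{2,r'}\|\approx_r\|b\|_{\BMO(\cR)},$$
where the operator norm is understood as in \eqref{N}. Moreover,
\begin{equation}\label{log}
|\langle[b,S_\tau]f,g\rangle|\ls\|b\|_{\BMO(\cR)}\|f\|_2\|g\|_2\log\Big(e+\frac{\|f\|_{2,1}\|g\|_{2,1}}{\|f\|_2\|g\|_2}\Big).
\end{equation}
\end{thm}

The upper bounds follow from an $A_2$ theorem for pairs of sets. Put
$$[E,F]:=\sup_{R\in\cR}\av{1_E}_R\av{1_F}_R .$$

\begin{thm}\label{sets}
If $E,F\subset\R^2$ have finite measure, $|f|\le1_E$ and $|g|\le1_F$, then
$$|\langle S_\tau f,g\rangle|\ls[E,F]^{1/40}|E|^{1/2}|F|^{1/2}\qquad\text{for all }\tau>0 .$$
\end{thm}

We do not prove the upper bound at $r=2$; estimate \eqref{log} is as near as we come. Nor do we know whether the power $s$ is needed. The proof uses dimension two in Lemma \ref{avg}. The numerical constants are not optimised.

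We now describe the method. We follow the $L^2$ energy of $f$ through wave packets of increasing length $\ell$, and weight each packet by a negative power of a density of $E$ along its tube. If energy moved along straight lines, the weighted energy would decrease with $\ell$, by the Bellman function argument familiar from martingales \cite{NTV}. Interference between packets creates an error, which is a product of the gradients of the density and of the energy. We bound the second gradient by an entropy estimate. For the first, we truncate the local density of $E$ at a small height before averaging it along tubes. Packets of small amplitude are then controlled by orthogonality between directions. A packet of large amplitude must draw on a short portion of its tube, and there are few such packets.

Several ingredients have earlier sources. Phase space methods were applied to weighted extension estimates in \cite{BGNO}. The identity \eqref{carlen} is of the type found by Carlen \cite{Car}. Lemma \ref{avg} is a form of velocity averaging \cite{GLPS}. The splitting by amplitude is in the spirit of \cite{GMW}, and the selection in Lemma \ref{coh} follows the pattern of time-frequency analysis \cite{LT}. The lower bound combines the passage from discs to half-planes in \cite{F} with the median method of \cite{LOR,DGKLWY}.

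Section \ref{s2} contains the properties of the wave packet transform, and Section \ref{s3} contains the main estimate. Theorems \ref{sets} and \ref{upper} are proved in Section \ref{s4}, Theorem \ref{lower} in Section \ref{s5}, and Theorem \ref{crw} in Section \ref{s6}.

We write $X\ls Y$ for $X\le CY$, and $X\approx Y$ for $X\ls Y\ls X$. We put $D=-i\nabla$. The heat semigroup is $P_s=e^{s\Delta}$, with kernel $p_s$.

\section{Preliminaries on the Wave Packet Transform}\label{s2}

In Sections \ref{s2} and \ref{s3}, $E$ is a bounded set and $|f|\le1_E$.

\subsection{The Transform and its Size}

Let $L=-\Delta-1$, with symbol $\sigma(\zeta)=|\zeta|^2-1$. For $x,\xi\in\R^2$ and $\ell\ge1$ put
$$U(x,\xi,\ell)=e^{-\ell|D-\xi|^2}e^{-\ell^2L^2}f(x),\qquad V=V_f=\ell LU,$$
$$H=|U|^2,\qquad J=-2\,{\rm Im}(\bar UV).$$
These are Schwartz functions of $(x,\xi)$, locally uniformly in $\ell$. We use the operators
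$$\dx=\ell^{1/2}\nabla_x,\quad\dxi=\ell^{-1/2}\nabla_\xi,\quad X=2\ell\,\xi\cdot\nabla_x,$$
$$Y=X+\tfrac12\dxi\cdot\dx,\qquad\Box=\dx^2+\tfrac14\dxi^2 .$$
The symbol $\int_\ell$ means integration in $dx\,d\xi$ at fixed $\ell$. We write $d\mathfrak m=dx\,d\xi\,d\ell$ on $\{\ell\ge1\}$. Plancherel's theorem and $\int e^{-2\ell|\zeta-\xi|^2}d\xi=\pi/(2\ell)$ give
\begin{equation}\label{planch}
\ell\int_\ell H\ls|E|,\qquad\int\big(|V|^2+|\dxi V|^2+|\ell LV|^2\big)\dm\ls|E|.
\end{equation}

Let $\kappa(t)=(4\pi)^{-1/2}e^{-t^2/4}$, so that $\int\kappa(t)e^{its}dt=e^{-s^2}$. Expanding $\sigma$ around $\xi$, we get
\begin{equation}\label{rep}
U=\int\kappa(t)U_t\,dt,\qquad V=i\int\kappa'(t)U_t\,dt,\qquad U_t(x)=(f*\phi_t)(x+2t\ell\xi).
\end{equation}
Here convolution with $\phi_t$ has multiplier $e^{-(1-it)\ell|\zeta-\xi|^2}$, up to a unimodular constant. Hence
\begin{equation}\label{phi}
|\phi_t|=(1+t^2)^{1/2}p_{(1+t^2)\ell}.
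\end{equation}

\begin{lem}\label{size}
Let $\omega=(1+\ell^{1/2}\,||\xi|-1|)^{-1}$. For every $M$ and for $q\in\{1,\infty\}$,
$$\|U(\cdot,\xi,\ell)\|_q+\|V(\cdot,\xi,\ell)\|_q\ls_M\omega^M\|f\|_q .$$
In particular $H\ls1$.
\end{lem}

\begin{proof}
Put $u=\ell^{1/2}(\zeta-\xi)$. As in \eqref{rep}, with derivatives of $\kappa$, each multiplier $(\ell\sigma)^ju^\gamma e^{-|u|^2-\ell^2\sigma^2}$ has a kernel with bounded $L^1$ norm. Also
$$\ell^{1/2}(|\xi|-1)=\frac{\ell^{-1/2}(\ell\sigma-|u|^2)-2\xi\cdot u}{1+|\xi|}$$
is a polynomial in $\ell\sigma$ and $u$ with bounded coefficients. Multiply by its powers.
\end{proof}

\subsection{Differential Identities}

\begin{lem}
We have $YH=J$, and
\begin{gather}
\partial_\ell(\ell H)=\tfrac12\dx^2H-\tfrac18\dxi^2H+2YJ-4|V|^2,\label{pde}\\
\Box H=|\dxi U|^2-2H,\qquad|\dx H|^2+\tfrac14|\dxi H|^2=H|\dxi U|^2 .\label{carlen}
\end{gather}
The first identity in \eqref{carlen} also holds with $V,|V|^2$ in place of $U,H$.
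\end{lem}

\begin{proof}
Put $\eta=\zeta-\zeta'$, $p=(\zeta+\zeta')/2$, $\sigma=\sigma(\zeta)$ and $\sigma'=\sigma(\zeta')$. Then $\sigma-\sigma'=2p\cdot\eta$. Up to a constant,
$$H=\iint\widehat f(\zeta)\overline{\widehat f(\zeta')}\,e^{ix\cdot\eta}\,e^{-2\ell|p-\xi|^2-\ell|\eta|^2/2-\ell^2(\sigma^2+\sigma'^2)}\,d\zeta\,d\zeta' .$$
The other quantities are obtained by inserting the following factors:
\begin{align*}
\dx^2H&:\ -\ell|\eta|^2,&\dxi^2H&:\ 16\ell|p-\xi|^2-8,\\
YH\text{ and }J&:\ i\ell(\sigma-\sigma'),&|\dxi U|^2&:\ 4\ell|p-\xi|^2-\ell|\eta|^2,\\
YJ&:\ -\ell^2(\sigma-\sigma')^2,&|V|^2&:\ \ell^2\sigma\sigma'.
\end{align*}
For $\ell\partial_\ell H$ the factor is $-2\ell|p-\xi|^2-\ell|\eta|^2/2-2\ell^2(\sigma^2+\sigma'^2)$. This proves all the identities but the last. For that one, note that
\begin{equation}\label{CR}
\dx U=i\ell^{1/2}\xi U+\tfrac i2\dxi U,
\end{equation}
and likewise for $V$. Hence $\dx H=-{\rm Im}(\bar U\dxi U)$, while $\frac12\dxi H={\rm Re}(\bar U\dxi U)$.
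\end{proof}

\subsection{An Entropy Estimate}

\begin{prop}\label{ent}
For $0<a<1$,
$$\int H^{a-1}\big(|\dx H|^2+|\dxi J|^2\big)\dm\ls_a|E| .$$
\end{prop}

\begin{proof}
Let $K=H+1/n$ and $W=|\dxi U||V|+|U||\dxi V|$. By \eqref{carlen},
$$\Box K^a\ge a^2K^{a-1}|\dxi U|^2-2aK^a .$$
Multiply by $|V|^2$, integrate by parts, and use \eqref{carlen} for $V$. This gives
$$a^2\int_\ell K^{a-1}|\dxi U|^2|V|^2\le\int_\ell K^a|\dxi V|^2 .$$
Since $K\ls1$, it follows that
\begin{equation}\label{W}
\int_\ell K^{a-1}W^2\ls_a\int_\ell|\dxi V|^2 .
\end{equation}
As $|\dxi J|\ls W$, letting $n\to\infty$ and using \eqref{planch} proves the estimate for $\dxi J$.

Next let $N(\ell)=\frac\ell{1+a}\int_\ell H^{1+a}$. By \eqref{pde} and \eqref{carlen},
$$\ell\partial_\ell H=\dx^2H-\tfrac12|\dxi U|^2+2YJ-4|V|^2 .$$
Integrate the first identity of \eqref{carlen} against $K^a$, use the second, and let $n\to\infty$. We obtain $(1+a)\int_\ell H^a|\dxi U|^2=2\int_\ell H^{1+a}$. Therefore
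$$N'(\ell)=\int_\ell H^a\big(\dx^2H+2YJ-4|V|^2\big).$$
Now $\int_\ell K^a\dx^2H=-a\int_\ell K^{a-1}|\dx H|^2$. Integration by parts, with $XH=J-\frac12\dxi\cdot\dx H$, gives
$$\int_\ell K^aYJ=-a\int_\ell K^{a-1}J^2-\frac a2\int_\ell\dx H\cdot\big(\dxi(K^{a-1}J)+K^{a-1}\dxi J\big).$$
The last bracket is $O(K^{a-1}W)$. Apply the Cauchy--Schwarz inequality and \eqref{W}, and let $n\to\infty$:
$$N'(\ell)\le-\frac a2\int_\ell H^{a-1}|\dx H|^2+C_a\int_\ell|\dxi V|^2 .$$
Since $N\ge0$ and $N(1)\ls|E|$, integration in $\ell$ completes the proof.
\end{proof}

\section{Domination of the Energy on Tubes of Small Density}\label{s3}

Let $\Sigma=\ell I+\ell^2\xi\otimes\xi$. We measure the density of $E$ on the tube at $(x,\xi,\ell)$ by
$$\mathcal D_E(x,\xi,\ell)=(\det\Sigma)^{-1/2}\int_E\big(1+|\Sigma^{-1/2}(y-x)|^2\big)^{-3}dy .$$
This section is devoted to the following estimate.

\begin{thm}\label{key}
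For every $\varepsilon>0$,
$$\int_{\{\mathcal D_E\le\varepsilon\}}|V|^2\dm\ls\varepsilon^{1/10}|E| .$$
\end{thm}

Put $\theta=\varepsilon^{1/2}$ and $A=\theta^{-a}$, where $a>0$ is a small absolute constant chosen at the end. We write $G\la G'$ if $G\le C_aA^CG'$, with an exponent $C$ that does not depend on $a$. By \eqref{planch} we may assume that $\theta$ is small in terms of $a$, so that $A$ is large. Note that $\log(1/\theta)\la1$ and $e^{-cA^{1/2}}\ls_{a,c}\theta^3$.

\subsection{A Truncated Density}

Define
$$\rho(x,\ell)=P_{A^2\ell}1_E(x),\qquad h=1-e^{-\rho/\theta},$$
$$d(x,\xi,\ell)=\theta+\int\kappa(t)h(x+2t\ell\xi,\ell)\,dt .$$
Then $\frac12\min(1,\rho/\theta)\le h\le\min(1,\rho/\theta)$ and $\theta\le d\le2$. By concavity, $\partial_\ell h\ge A^2\Delta h$. Hence
\begin{equation}\label{super}
\ell\partial_\ell d\ge2X^2d+A^2\dx^2d .
\end{equation}
For fixed $c$, H\"older's inequality gives
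\begin{equation}\label{tail}
\int e^{c|t|}\kappa(t)(h+\theta)(x+2t\ell\xi,\ell)\,dt\ls_{a,c}d^{1-a}\le Ad .
\end{equation}
For $j=0,1,2$ put
$$Z_j=\int t^j\kappa(t)(\dx h)(x+2t\ell\xi,\ell)\,dt,\qquad Z=|Z_0|+|Z_1|+|Z_2| .$$
We have $Xd=\frac12\int t\kappa(t)h(x+2t\ell\xi,\ell)\,dt$, and so
\begin{equation}\label{der}
|Xd|\la d,\quad\dx d=Z_0,\quad\dxi d=2Z_1,\quad\dxi Xd=Z_2,\quad\dxi^2d=4\dx\cdot Z_2 .
\end{equation}
By \eqref{phi},
\begin{equation}\label{Ut}
|U_t(x)|\le A^2\rho(x+2t\ell\xi,\ell)\qquad\text{for }|t|\le A^{1/4}.
\end{equation}
The range $|t|>A^{1/4}$ contributes $O(\theta^2)$ to the integrals in \eqref{rep}. Since $\rho\le2h$, we get
\begin{equation}\label{Ud}
|U|+|V|\la d .
\end{equation}

\subsection{Orthogonality between Directions}

\begin{lem}\label{avg}
We have $\int Z^2\omega^2\dm\ls|E|/\theta$.
\end{lem}

\begin{proof}
For fixed $(\xi,\ell)$, the function $Z_j$ is obtained from $\dx h$ by the multiplier $k_j(2\ell\xi\cdot\zeta)$, where $k_j$ is a Schwartz function. The integral of $|k_j(2\ell\xi\cdot\zeta)|^2$ over the angle of $\xi$ is $O((\ell|\xi||\zeta|)^{-1})$. Polar coordinates therefore give
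\begin{equation}\label{half}
\int_\ell Z^2\omega^2\ls\ell^{-1/2}\int|\zeta|\,|\widehat h(\zeta,\ell)|^2d\zeta\approx\ell^{-1/2}\int_0^\infty\big(\|h\|_2^2-\|P_sh\|_2^2\big)\frac{ds}{s^{3/2}} .
\end{equation}
Let $I(s)=\int(1-e^{-P_s1_E/\theta})\,dx$, so that $0\le I\le|E|/\theta$. For $u,v\ge0$,
$$\tfrac12(e^{-u}-e^{-v})^2\le e^{-u}-e^{-v}+e^{-v}(u-v).$$
Take $u=\rho(y,\ell)/\theta$ and $v=P_s\rho(x,\ell)/\theta$, and integrate against $p_s(x-y)\,dy\,dx$. The linear term drops out. A variance is at most the mean square distance to any constant, so
$$\|h\|_2^2-\|P_sh\|_2^2\le2\big(I(A^2\ell+s)-I(A^2\ell)\big).$$
In particular $I$ is nondecreasing. By Fubini's theorem, the integral of \eqref{half} in $\ell$ is at most a constant times
$$\int_0^\infty\ell^{-1/2}\int_{A^2\ell}^\infty(s-A^2\ell)^{-1/2}dI(s)\,d\ell=\frac\pi A\int_0^\infty dI\ls\frac{|E|}\theta.\qedhere$$
\end{proof}

\subsection{Packets of Large Amplitude}

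\begin{lem}\label{coh}
Let $\alpha\ge\theta^2$ and $\beta\ge\theta$. Let $\mathcal A$ be the set where
$$\ell\ge A^2,\qquad|U|\ge A^3\theta d,\qquad|U|\ge\alpha,\qquad d\le\beta .$$
Then $\int_{\mathcal A}Z^2\dm\la\beta^{5/2}\alpha^{-2}|E|$.
\end{lem}

\begin{proof}
We may restrict $\ell$ to a bounded interval, provided that our bounds do not depend on it. Then $\mathcal A$ is compact. By Lemma \ref{size} with $M$ large, $||\xi|-1|\le(A/\ell)^{1/2}\le1/2$ on $\mathcal A$.

For $P=(x,\xi,\ell)\in\mathcal A$, let $T_P$ be the open rectangle with centre $x$, length $\ell$ in the direction $\xi$, and width $(A\ell)^{1/2}$. Let $B_P$ be the open disc with centre $\xi$ and radius $(A/\ell)^{1/2}$. Let $|\cdot|_P$ be the norm with unit ball $T_P-x$, and put $\psi_P(y)=(1+|y-x|_P)^{-2}$.

Suppose that $\ell_P\le\ell_Q$ and that $B_P$ meets $B_Q$. Then the angle between $T_P$ and $T_Q$ is $O((A/\ell_P)^{1/2})$. Consequently $T_P$ is comparable to a rectangle parallel to $T_Q$, and $|\cdot|_Q\ls|\cdot|_P$.

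\smallskip
{\it Step 1: test functions.} Fix $P\in\mathcal A$ and put
$$\mathcal T=\{t:\ |t|\le A^{1/4},\ \rho(x+2t\ell\xi,\ell)>\theta\}.$$
Then $\int_{\mathcal T}\kappa\le2\beta$. Where $\rho\le\theta$ we have $\rho\le2\theta h$. So by \eqref{Ut}, the complement of $\mathcal T$ contributes $O(A^2\theta d)$ to $U(P)$.

Multiply $\widehat{\phi_t}$ by a smooth bump that equals $1$ on $\frac14B_P$ and is supported in $\frac13B_P$, and call the result $\widehat{\phi_t^0}$. For $|t|\le A^{1/4}$, the Gaussian decay of $\widehat{\phi_t}$ gives
$$\|\phi_t-\phi_t^0\|_1\ls\theta^2,\qquad|\phi_t^0(y)|\la\ell^{-1}\big(1+|y|/(A\ell)^{1/2}\big)^{-10}.$$
Define
$$\chi_P(y)=|T_P|\int_{\mathcal T}\kappa(t)\,\overline{\phi_t^0(x+2t\ell\xi-y)}\,dt .$$
Its Fourier transform is supported in $\frac13B_P$. Since $|U(P)|\ge A^3\theta d$ and $A$ is large,
\begin{equation}\label{chi}
|\langle f,\chi_P\rangle|\ge\tfrac12\alpha|T_P|,\qquad\|\chi_P\|_1\la\beta|T_P|,\qquad|\chi_P|\la\psi_P^3 .
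\end{equation}
For the last bound, put $z_t=1+|x+2t\ell\xi-y|/(A\ell)^{1/2}$. Use $1+|y-x|_P\ls(1+|t|)z_t$ and $\int z_t^{-4}dt\ls(A/\ell)^{1/2}$.

\smallskip
{\it Step 2: selection.} Choose $Q\in\mathcal A$ with $\ell_Q$ maximal. Remove the set $\mathcal A_Q$ of all $P$ for which $T_P\times B_P$ meets $T_Q\times B_Q$, and repeat with the compact remainder. The process stops after finitely many steps. It produces a family $\mathcal P$ whose boxes $T_Q\times B_Q$ are disjoint. We claim that
\begin{equation}\label{pack}
\mathcal V:=\sum_{Q\in\mathcal P}|T_Q|\la\beta^{1/2}\alpha^{-2}|E| .
\end{equation}

Fix $Q\in\mathcal P$, and consider the $P\in\mathcal P$ with $\ell_P\le\ell_Q$ and $\langle\chi_P,\chi_Q\rangle\ne0$. All their discs $B_P$ contain $\xi_Q$, so their rectangles $T_P$ are disjoint. Put $G=|\chi_Q|/\psi_Q$. By \eqref{chi}, $\|G\|_2^2\la\|\chi_Q\|_1\la\beta|T_Q|$.

Let $\mathcal M$ be the strong maximal operator over rectangles parallel to $T_Q$, which is bounded on $L^2$. For $z\in T_P$ we have
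$$\psi_Q(y)\psi_P(y)\ls\psi_Q(z),\qquad\int G\psi_P^2\ls|T_P|\,\mathcal MG(z).$$
Hence
$$\sum_P|\langle\chi_P,\chi_Q\rangle|\la\sum_P\int_{T_P}\psi_Q\,\mathcal MG\ls\|\psi_Q\|_2\|G\|_2\la\beta^{1/2}|T_Q| .$$
Thus $\|\sum_Qc_Q\chi_Q\|_2^2\la\beta^{1/2}\mathcal V$ whenever $|c_Q|=1$. Pairing with $f$, with suitable $c_Q$, gives $\alpha\mathcal V\la|E|^{1/2}\beta^{1/4}\mathcal V^{1/2}$. This is \eqref{pack}.

\smallskip
{\it Step 3: one selected point.} It remains to prove, for $Q=(x_0,\xi_0,\ell_0)\in\mathcal P$, that
\begin{equation}\label{tree}
\int_{\mathcal A_Q}Z^2\dm\la\beta^2|T_Q| .
\end{equation}
Put $\mathcal J=|\dx h|^2/(h+\theta)$. By the Cauchy--Schwarz inequality and \eqref{tail},
\begin{equation}\label{ZJ}
Z^2\la d\int\kappa(t)\mathcal J(x+2t\ell\xi,\ell)\,dt .
\end{equation}
The function $\Theta(u)=(u+\theta)\log\frac{10}{u+\theta}$ is positive and increasing on $[0,1]$, with $\Theta''=-1/(u+\theta)$. Therefore $(\partial_\ell-A^2\Delta)\Theta(h)\ge\mathcal J/\ell$. Writing $h_0=h(\cdot,\ell_0)+\theta$, we get from Duhamel's formula
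\begin{equation}\label{green}
\int_1^{\ell_0}P_{A^2(\ell_0-\ell)}\mathcal J(\cdot,\ell)\,\frac{d\ell}\ell\le\Theta(h(\cdot,\ell_0))\la h_0 .
\end{equation}
For $s,k\ge1$ let
$$\Omega(s,k)=\{x_0+2u\ell_0\xi_0+z:\ |u|\le s,\ |z|\le kA\ell_0^{1/2}\}.$$
We have $P_{A^2(\ell_0-\ell)}1_{\Omega(s,k+1)}\gtrsim1$ on $\Omega(s,k)$. So \eqref{green} yields
\begin{equation}\label{green2}
\int_1^{\ell_0}\int_{\Omega(s,k)}\mathcal J\,dx\,\frac{d\ell}\ell\la\int_{\Omega(s,k+1)}h_0 .
\end{equation}

If $(x,\xi,\ell)\in\mathcal A_Q$, then $\ell\le\ell_0$, $|\xi-\xi_0|\le2(A/\ell)^{1/2}$ and $|x-x_0|_Q\ls1$. Hence, for an absolute constant $C_1\ge1$,
$$x+2t\ell\xi\in\Omega(|t|+C_1,k_t),\qquad k_t=\max\{1,C_1(1+|t|)A^{-1/2}\}.$$
For fixed $\ell$, the variable $\xi$ ranges over a set of area $O(A/\ell)$. By \eqref{ZJ} and \eqref{green2},
$$\int_{\mathcal A_Q}Z^2\dm\la\beta\int\kappa(t)\int_{\Omega(|t|+C_1,k_t+1)}h_0\,dx\,dt .$$
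For $|t|>A^{1/4}$ the inner integral is $\la(1+|t|)^2|T_Q|$. This range therefore contributes $\la\beta\theta|T_Q|\le\beta^2|T_Q|$.

For $|t|\le A^{1/4}$ we have $k_t=1$. If $|z|\le3A\ell_0^{1/2}$, H\"older's inequality gives $\rho(y+z,\ell_0)\ls_a\rho(y,\ell_0)^{1-a}$, and hence $h_0(y+z)\la h_0(y)$. It follows that
$$\int_{\Omega(s,2)}h_0\la|T_Q|\int_{|u|\le s}h_0(x_0+2u\ell_0\xi_0)\,du .$$
Finally, $\int_{|t|\ge|u|-C_1}\kappa(t)\,dt\ls e^{C_1|u|}\kappa(u)$. By \eqref{tail}, this range contributes $\la\beta\,d(Q)|T_Q|\le\beta^2|T_Q|$. This proves \eqref{tree}, and with \eqref{pack} the lemma follows.
\end{proof}

\begin{lem}\label{Zlem}
We have $\displaystyle\mathcal Z:=\int_{\{\ell\ge A^2\}}Z^2d^{-5/2}H^{1-a}\dm\la|E|$.
\end{lem}

\begin{proof}
Suppose first that $|U|<A^3\theta d$. By Lemma \ref{size},
$$H^{1-a}=|U|^{2-3a}|U|^a\la(\theta d)^2\omega^2 .$$
The integrand is then $\la\theta^{3/2}Z^2\omega^2$, and Lemma \ref{avg} applies.

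On the remaining set $\theta^2\le|U|\ls1$. Split it into $O(\log^2(1/\theta))$ parts on which $\alpha\le|U|\le2\alpha$ and $\beta/2\le d\le\beta$. By Lemma \ref{coh}, each part contributes $\la\alpha^{-2a}|E|\le A^4|E|$.
\end{proof}

\subsection{The Monotonicity Formula}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\Phi(u)=u^{-1/4}$, $w=\Phi(d)$ and $\mathcal E(\ell)=\ell\int_\ell wH$. Since $\Phi$ is decreasing and convex, \eqref{super} gives
$$\ell\partial_\ell w\le2X^2w+A^2\dx^2w-2\Phi''(d)|Xd|^2 .$$
We combine this with \eqref{pde}. Integration by parts, $YH=J$ and \eqref{der} give
\begin{align*}
2\int_\ell HX^2w&=-2\int_\ell(Xw)J-\int_\ell\dxi(Xw)\cdot\dx H,\\
2\int_\ell wYJ&=-2\int_\ell(Xw)J-\int_\ell\dx w\cdot\dxi J,\\
\int_\ell\big(A^2H\dx^2w+\tfrac12w\dx^2H\big)&=-\big(A^2+\tfrac12\big)\int_\ell\dx w\cdot\dx H,\\
-\tfrac18\int_\ell w\dxi^2H&\le-\tfrac18\int_\ell H\Phi'(d)\dxi^2d=\tfrac12\int_\ell Z_2\cdot\dx\big(\Phi'(d)H\big).
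\end{align*}
Therefore
$$\mathcal E'(\ell)\le\int_\ell\big(-4(Xw)J-2\Phi''(d)|Xd|^2H-4w|V|^2\big)+{\rm Err}(\ell),$$
where, by \eqref{der},
$$|{\rm Err}(\ell)|\la\int_\ell\Big(d^{-5/4}Z\big(|\dx H|+|\dxi J|\big)+d^{-9/4}Z^2H\Big).$$
Put $q=|Xd||U|/d$. Since $|J|\le2|U||V|$, the main integrand is at most
$$w\big(2q|V|-\tfrac58q^2-4|V|^2\big)\le-2w|V|^2 .$$
The Cauchy--Schwarz inequality, Proposition \ref{ent} and Lemma \ref{Zlem} give
$$\int_{A^2}^\infty|{\rm Err}(\ell)|\,d\ell\la\mathcal Z^{1/2}|E|^{1/2}+\mathcal Z\la|E| .$$

For $1\le\ell\le A^2$, \eqref{Ud} and Lemma \ref{size} give
$$\int_\ell w\big(H+|V|^2\big)\la\int_\ell\big(|U|^{7/4}+|V|^{7/4}\big)\ls|E| .$$
This bounds both $\mathcal E(A^2)$ and the contribution of these scales. Since $\mathcal E\ge0$, we conclude that
\begin{equation}\label{mono}
\int d^{-1/4}|V|^2\dm\la|E| .
\end{equation}

The function $\int\kappa(t)\rho(x+2t\ell\xi,\ell)\,dt$ is the convolution of $1_E$ with a Gaussian of covariance $2A^2\ell I+8\ell^2\xi\otimes\xi$. This covariance lies between $\Sigma$ and $8A^2\Sigma$, so the convolution is $\la\mathcal D_E$. As $h\le\rho/\theta$, we have $d\la\theta$ wherever $\mathcal D_E\le\theta^2$. By \eqref{mono},
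$$\int_{\{\mathcal D_E\le\varepsilon\}}|V|^2\dm\le C_aA^C\theta^{1/4}|E| .$$
Choose $a$ so that $aC\le1/20$. Then $A^C\theta^{1/4}\le\theta^{1/5}=\varepsilon^{1/10}$.
\end{proof}

\section{Upper Bound of the Commutator: Proofs of Theorems \ref{sets} and \ref{upper}}\label{s4}

\begin{proof}[Proof of Theorem \ref{sets}]
By dilation and exhaustion we may assume that $\tau=1$ and that $E,F$ are bounded. Put $\varepsilon=[E,F]$, which we may assume positive. We have $S=\frac12(I-{\rm sgn}\,L)$ and
$${\rm sgn}\,\sigma=c_0\int_0^\infty(\ell\sigma)^3e^{-2\ell^2\sigma^2}\frac{d\ell}\ell .$$
The part with $\ell\le1$ equals $c_0\int_0^\sigma u^2e^{-2u^2}du$. This differs from $1$ by a Schwartz function of $\zeta$. By Plancherel's theorem there are a Schwartz function $k$ and a constant $c_1$ such that
$$\langle Sf,g\rangle=\langle k*f,g\rangle-c_1\int V_f\,\overline{\ell LV_g}\dm .$$
For unit lattice squares $Q,Q'$ we have $|E\cap Q||F\cap Q'|\ls\varepsilon(1+{\rm dist}(Q,Q'))^4$. Hence
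$$|\langle k*f,g\rangle|\ls\varepsilon^{1/2}\sum_{Q,Q'}\frac{|E\cap Q|^{1/2}|F\cap Q'|^{1/2}}{(1+{\rm dist}(Q,Q'))^3}\ls\varepsilon^{1/2}|E|^{1/2}|F|^{1/2}.$$

For the second term, let $T$ be the rectangle circumscribed about the ellipse $\{y:|\Sigma^{-1/2}(y-x)|\le1\}$, with the same axes. Then $\mathcal D_E\ls\sum_{j\ge0}2^{-4j}\av{1_E}_{2^jT}$, and likewise for $F$. Also $\av{1_E}_{2^jT}\av{1_F}_{2^{j'}T}\le4^{|j-j'|}\varepsilon$. Therefore $\mathcal D_E\mathcal D_F\ls\varepsilon$.

Let $\chi=\varphi(\mathcal D_E/\sqrt\varepsilon)$, where $\varphi$ is smooth, equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$. By Theorem \ref{key} for $f$ and \eqref{planch} for $g$,
$$\Big|\int(1-\chi)V_f\,\overline{\ell LV_g}\dm\Big|\ls\varepsilon^{1/40}|E|^{1/2}|F|^{1/2}.$$
In the remaining part we move $\ell L$ onto $\chi V_f$. By \eqref{CR},
$$\ell L(\chi V_f)=\chi\,\ell LV_f-i(X\chi)V_f-i\,\dx\chi\cdot\dxi V_f-(\dx^2\chi)V_f .$$
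Differentiating the kernel shows that $\dx\mathcal D_E$, $\dx^2\mathcal D_E$ and $X\mathcal D_E$ are $O(\mathcal D_E)$. So the coefficients above are bounded, and $\ell L(\chi V_f)$ has norm $O(|E|^{1/2})$ in $L^2(\mathfrak m)$. It is supported where $\mathcal D_E\ge\sqrt\varepsilon$, and there $\mathcal D_F\ls\sqrt\varepsilon$. Theorem \ref{key} for $g$ gives the same bound for this part.
\end{proof}

\begin{lem}\label{lor}
Let $1\le r<2$. If $f,g\in L^{2,r}$ vanish outside measurable sets $E,F$ respectively, then
$$|\langle S_\tau f,g\rangle|\ls[E,F]^{(2-r)/320}\|f\|_{2,r}\|g\|_{2,r}.$$
\end{lem}

\begin{proof}
Let $0<\varepsilon\le1$ with $[E,F]\le\varepsilon$, and normalise both quasi-norms to be $1$. Put $f_j=f1_{\{2^j<|f|\le2^{j+1}\}}$ and $a_j=2^j|\{f_j\ne0\}|^{1/2}$. Then $\|(a_j)\|_{\ell^r}\ls1$.

Let $f'$ be the sum of the $n=\lceil\varepsilon^{-1/80}\rceil$ pieces with largest $a_j$. These $a_j$ have sum $O(n^{1/2})$, and $\|f-f'\|_2\ls n^{1/2-1/r}$. Define $g'$ in the same way. Apply Theorem \ref{sets} to the pieces of $f'$ and $g'$, and the $L^2$ bound to the rest. This gives
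$$|\langle S_\tau f,g\rangle|\ls\varepsilon^{1/40}n+n^{1/2-1/r}\ls\varepsilon^{(2-r)/320}.\qedhere$$
\end{proof}

Since $r\le2$, Minkowski's inequality shows that for disjoint sets $E_\gamma$,
\begin{equation}\label{disj}
\sum_\gamma\|f1_{E_\gamma}\|_{2,r}^2\le\|f\|_{2,r}^2 .
\end{equation}
For a weight $w$ write $w_R=\exp\av{\log w}_R$. By Jensen's inequality,
\begin{equation}\label{jensen}
w^s\in A_2(\cR)\quad\Longrightarrow\quad\sup_R\av{(w/w_R)^{\pm s}}_R<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $v=\lambda_2^{1/2}$ and $\mu=\nu^{1/m}$, and normalise $\|b\|_{\BMO_\mu(\cR)}=1$. For $R\in\cR$ define
$$N_R=\frac v{v_R}+\frac{v_R}v+\frac\mu{\mu_R}+\frac{\mu_R}\mu+\frac{|b-\av b_R|}{\mu_R}.$$
We claim that $\av{N_R^s}_R\ls1$. For the first four terms this follows from \eqref{jensen} and H\"older's inequality.

For the last term, let $M_R$ and $M_R^\#$ be the dyadic maximal and sharp maximal operators on $R$. The local Fefferman--Stein inequality states that $\|b-\av b_R\|_{L^s(R)}\ls\|M_R^\#b\|_{L^s(R)}$. Since $M_R^\#b\le M_R\mu$, the right side is $\ls\|\mu\|_{L^s(R)}\ls\mu_R|R|^{1/s}$. The claim follows.

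For $\gamma=(i,j,k)\in\mathbb Z^3$ let
$$E_\gamma=\{2^i\le v<2^{i+1},\ \ 2^j\le\mu<2^{j+1},\ \ k2^j\le b<(k+1)2^j\}.$$
For two indices $\gamma,\gamma'$ put
$$\Lambda=\Lambda(\gamma,\gamma')=2^{|i-i'|}+2^{|j-j'|}+2^{-\min(j,j')}\big|k2^j-k'2^{j'}\big| .$$
This is symmetric. For fixed $\gamma$, there are $O(t^2)$ indices $\gamma'$ with $\Lambda\le t$. Hence $\sum_{\gamma'}\Lambda^{-3}\ls1$.

If $x\in E_\gamma\cap R$ and $y\in E_{\gamma'}\cap R$, then $\Lambda\ls(N_R(x)+N_R(y))^2$. So $N_R\gtrsim\Lambda^{1/2}$ throughout one of these two sets. Chebyshev's inequality gives
\begin{equation}\label{cells}
[E_\gamma,E_{\gamma'}]\ls\Lambda^{-s/2}.
\end{equation}

The operator in \eqref{N} is obtained by multiplying the kernel of $S_\tau$ by
$$\frac{v(x)}{v(y)}\Big(\frac{b(x)-b(y)}{\mu(y)}\Big)^m .$$
For $x\in E_\gamma$ and $y\in E_{\gamma'}$ we have $|b(x)-k'2^{j'}|\ls\Lambda2^{j'}$ and $|b(y)-k'2^{j'}|\le2^{j'}$. By the binomial theorem, the factor above is a sum of $m+1$ products $\phi(x)\psi(y)$ with $\|\phi\|_\infty\|\psi\|_\infty\ls\Lambda^{m+1}$.

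Now apply Lemma \ref{lor} and \eqref{cells}, noting that $s(2-r)/640=m+4$. The left side of \eqref{N} is at most a constant times
$$\sum_{\gamma,\gamma'}\Lambda(\gamma,\gamma')^{-3}\|f1_{E_{\gamma'}}\|_{2,r}\|g1_{E_\gamma}\|_{2,r}.$$
Schur's test and \eqref{disj} finish the proof.
\end{proof}

\section{Lower Bound of the Commutator: Proof of Theorem \ref{lower}}\label{s5}

Write $\mathcal N=\mathcal N_{m,r}(b)$, $u=\lambda_1^{1/2}$, $v=\lambda_2^{1/2}$ and $\mu=\nu^{1/m}$. Fix $R\in\cR$ and choose orthonormal coordinates in which $R=I_1\times I_2$.

As $\tau\to\infty$, the operators $e^{i\tau x_1}S_\tau e^{-i\tau x_1}$ converge strongly on $L^2$ to the Fourier projection onto $\{\zeta_1>0\}$. Modulations preserve the Lorentz quasi-norms and commute with multiplication operators. Hence \eqref{N} holds, with constant $2\mathcal N$, for the Hilbert transform in the variable $x_1$.

Let $\widetilde I_1=I_1+2|I_1|$ and $\widetilde R=\widetilde I_1\times I_2$. Let $R^*$ be the convex hull of $R\cup\widetilde R$. Let $c(x_2)$ be the least median of $b(\cdot,x_2)$ on $\widetilde I_1$, and put
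$$E_\pm=\{y\in\widetilde R:\ \pm(b(y)-c(y_2))\le0\},\qquad F_\pm=\{x\in R:\ \pm(b(x)-c(x_2))\ge0\}.$$
We test with $f=u1_{E_\pm}$ and $g=v^{-1}1_{F_\pm}$. The integrand
$$\frac{(b(x_1,x_2)-b(y_1,x_2))^m}{x_1-y_1}$$
then has constant sign, and its modulus is at least $|b(x)-c(x_2)|^m/(3|I_1|)$. The constant sign allows us to use these test functions, by truncation and monotone convergence. Almost every horizontal slice of $E_\pm$ has length at least $|I_1|/2$. Therefore
$$\int_R|b(x)-c(x_2)|^m\,dx\ls\mathcal N\|u1_{R^*}\|_{2,r}\|v^{-1}1_{R^*}\|_{2,r}\ls\mathcal N|R|\,\frac{u_{R^*}}{v_{R^*}} .$$
Here we used $\|\phi1_{R^*}\|_{2,r}\ls|R^*|^{1/2}\av{|\phi|^4}_{R^*}^{1/4}$ and \eqref{jensen}.

Now $u_{R^*}/v_{R^*}=\mu_{R^*}^m$. By \eqref{jensen} again, $\av\mu_R\ge\av{\mu^{-1}}_R^{-1}\gtrsim\mu_{R^*}$. Thus the average of $|b(x_1,x_2)-b(y_1,x_2)|$ over $x_1,y_1\in I_1$ and $x_2\in I_2$ is $\ls\mathcal N^{1/m}\av\mu_R$.

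The same holds with the two variables exchanged. Since
$$|b(x)-b(y)|\le|b(x_1,x_2)-b(y_1,x_2)|+|b(y_1,x_2)-b(y_1,y_2)|,$$
we conclude that $\av{|b-\av b_R|}_R\ls\mathcal N^{1/m}\av\mu_R$. \qed

\section{The Unweighted Commutator: Proof of Theorem \ref{crw}}\label{s6}

The operator $S_\tau$ commutes with complex conjugation, so $[\bar b,S_\tau]$ and $[b,S_\tau]$ have the same norm. We may therefore assume that $b$ is real. The norm equivalence then follows from Theorems \ref{upper} and \ref{lower}, with $m=1$ and $\lambda_1=\lambda_2=1$.

To prove \eqref{log}, let $\|b\|_{\BMO(\cR)}=1$ and $K\ge1$, and put $E_k=\{kK\le b<(k+1)K\}$. The John--Nirenberg inequality holds on each rectangle with absolute constants. It gives
$$[E_k,E_{k'}]\ls e^{-cK|k-k'|}\qquad\text{for }|k-k'|\ge2 .$$
On $E_k\times E_{k'}$, the function $b(x)-b(y)$ is the difference of a function of $x$ and a function of $y$, each bounded by $K(|k-k'|+1)$. Use the $L^2$ bound of $S_\tau$ when $|k-k'|\le1$, and Lemma \ref{lor} with $r=1$ otherwise. By \eqref{disj},
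$$|\langle[b,S_\tau]f,g\rangle|\ls K\|f\|_2\|g\|_2+e^{-c'K}\|f\|_{2,1}\|g\|_{2,1}.$$
Taking $K$ to be a large multiple of the logarithm in \eqref{log} completes the proof. \qed

\end{document}
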